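\documentclass[reprint,aps,nofootinbib]{revtex4-1}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Probing chiral Casimir-Polder forces with achiral gratings in a molecular Talbot-Lau interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that a Talbot-Lau interferometer can probe chiral Casimir-Polder (CP) forces without any chiral material in its gratings. An aligned chiral molecule experiences an enantiospecific potential near a birefringent wall. This potential is electrostatic and linear in the molecular chirality, whereas that of a chiral coating involves the magnetic transition moments of two molecules. It acts as a rigid displacement of the wall, with opposite signs for the two enantiomers, which gives the signal in closed form to all orders in the achiral CP phase. For a model molecule with a realistic polarizability and a rotatory strength of $10^{-37}$\,cgs, the difference in transmission is $10^3$ to $8\times10^4$ times that obtained with chiral coatings. Pairs of narrow slits in the second grating add a further factor of about 180. With idealized walls, a 1\% signal is then reached at an effective anisotropy factor of $6\times10^{-5}$, compared with the value of 0.1 required so far.
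\end{abstract}

\maketitle

\section{Introduction}

The dispersion force on a chiral molecule can depend on its handedness. This was predicted for pairs of molecules \cite{CPT} and for a molecule in front of a chiral medium \cite{Butcher}, and it has been proposed as a way to separate enantiomers \cite{SMB} and to bias chemical reactions \cite{Ke}. Matter-wave experiments with chiral molecules have also been designed around optical forces \cite{Stickler21,Cameron}. To our knowledge, a chiral Casimir-Polder (CP) force on an isolated molecule has not been measured.

Suzuki, Shah, Dalvit and Arndt \cite{SSDA} proposed to look for it in a Talbot-Lau interferometer. With a chiral coating on all three gratings, they found clear differences between enantiomers for rotatory strengths above $10^{-37}$\,cgs and electric anisotropy factors $g_e>0.1$. The second condition is severe. Their calculation retains one transition, while the achiral attraction of a real molecule comes from its whole spectrum.

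More recently, Chen \textit{et al.} \cite{Chen} predicted large relative forces on oriented molecules near Weyl semimetals in a two-level model. That mechanism uses a non-reciprocal wall and the antisymmetric part of the polarizability. The latter vanishes for the non-degenerate, time-reversal invariant ground states considered here. An anisotropic magnetoelectric response can also couple to achiral mirrors, provided that it has an antisymmetric part \cite{BMS}.

We use the electric dipole-quadrupole polarizability instead. Its role in chiral discrimination between molecules is well known, for example in cholesteric liquid crystals \cite{Goossens,Issaenko} and in collisional decoherence \cite{TH07,TH09}. It drops out when the potential is averaged over all orientations, as in Ref.~\cite{SSDA}. We show that it survives for freely rotating, weakly aligned molecules near an achiral birefringent wall. We then derive its effect on the interferometer and design a grating that amplifies it.

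Section II summarizes the interferometer signal for rotating molecules. In Sec.~III, we bound the strength of the force from a chiral coating and evaluate it for a model molecule. In Sec.~IV, we derive the potential of a birefringent wall. We apply it to three birefringent gratings in Sec.~V and to a second grating with pairs of slits in Sec.~VI. Experimental requirements follow in Sec.~VII and our conclusions in Sec.~VIII. All numbers are evaluations of the formulas in the text, and we use Gaussian units.

\section{Talbot-Lau signal for rotating molecules}

Three gratings $G_1$--$G_3$ of period $d$, thickness $b$ and slit width $s$ are separated by equal distances $L$. The bars run along $y$. Molecules of mass $m$ travel along $z$ with velocity $v_z$ and de Broglie wavelength $\lambda$. When $G_3$ is at the position $x_3$, the count rate is \cite{HSA}
\begin{equation}\label{signal}
S(x_3)\propto\sum_{l\in\mathbb{Z}}A_l^{*}A_l'^{*}B_{2l}\,e^{2\pi i l x_3/d}.
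\end{equation}
Here $A_l$ and $A_l'$ are the Fourier coefficients of the intensity transmissions $|t_1|^2$ and $|t_3|^2$, and
\begin{equation}\label{Bl}
B_{2l}=\int_0^d\frac{dx}{d}\,e^{-4\pi i l x/d}\,
t_2\Big(x-\frac{lD}{2}\Big)t_2^{*}\Big(x+\frac{lD}{2}\Big),
\end{equation}
with $D=\lambda L/d$. The CP potential $V$ gives $t_2$ the phase $\phi=-bV/\hbar v_z$.

The potential also removes molecules near the walls. As in Ref.~\cite{SSDA}, we discard those deflected by more than $\theta_1=1$\,mrad at $G_1$ or $\theta_2=2$\,mrad at $G_2$, and those that hit the wall of $G_3$ \cite{NH}. For $V=-C_3/x^3$ the cut-off distances are
\begin{equation}\label{cutoff}
x_c^{(1,2)}=\left(\frac{3C_3b}{mv_z^2\theta_{1,2}}\right)^{1/4},\quad
x_c^{(3)}=\left(\frac{25C_3b^2}{2mv_z^2}\right)^{1/5}.
\end{equation}
The mean signal is proportional to $s_1s_2s_3$, where $s_j=s-2x_c^{(j)}$. Suppose that each cut-off at $G_j$ grows by a small length $\delta_j$ for one enantiomer and shrinks by $\delta_j$ for the other. The relative difference of the two mean signals is then
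\begin{equation}\label{DS}
\Delta S=4\sum_{j=1}^{3}\frac{\delta_j}{s_j}.
\end{equation}
We share the other approximations of Ref.~\cite{SSDA} as well: the potential is non-retarded, and each wall acts as an independent half-space.

A large molecule has an angular momentum $J\gg\hbar$ and turns several times inside a slit. We therefore treat its rotational state $\gamma$ as a conserved classical label \cite{SH15}. We average the potential over the free rotation in each state, and only afterwards average the signal over $\gamma$. For a symmetric top whose axis $\mathbf{n}$ makes an angle $\beta$ with $\mathbf{J}$, the time average of $\mathbf{nn}$ is
\begin{equation}\label{N}
\mathbf{N}=\tfrac13\mathbf{1}+P_2(\cos\beta)\big(\hat{\mathbf{J}}\hat{\mathbf{J}}-\tfrac13\mathbf{1}\big).
\end{equation}
A beam aligned about a direction $\mathbf{e}$ has
\begin{equation}\label{w}
\langle\mathbf{N}\rangle=\tfrac13\mathbf{1}+w\big(\mathbf{ee}-\tfrac13\mathbf{1}\big),
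\end{equation}
where $w=\langle P_2(\mathbf{n}\cdot\mathbf{e})\rangle$ is the order parameter.

\section{Gratings coated with chiral molecules}

We first determine what the existing scheme can achieve. Let the coating consist of the same substance as the beam. The orientation-averaged pair potential is $-(C_6^e+C_6^c)/r^6$, with \cite{CPT,SSDA}
\begin{align}
C_6^e&=\frac23\sum_{k,k'}\frac{|\mathbf{d}_{0k}|^2|\mathbf{d}_{0k'}|^2}{E_k+E_{k'}},\nonumber\\
C_6^c&=\pm\frac43\sum_{k,k'}\frac{R_{0k}R_{0k'}}{E_k+E_{k'}}.
\end{align}
Here $E_k$ are the excitation energies, $R_{0k}=\mathrm{Im}(\mathbf{d}_{0k}\cdot\mathbf{m}_{k0})$ are the rotatory strengths, and the purely magnetic term is omitted. A thick coating changes $C_3$ by the fraction $\pm\chi$, where $\chi=|C_6^c|/C_6^e$. An achiral substrate under a thinner coating only dilutes this fraction.

For one transition, $\chi=2g_e^2$ with $g_e=|R_{01}|/|\mathbf{d}_{01}|^2$. We therefore call $\sqrt{\chi/2}$ the effective anisotropy factor. The requirement $g_e>0.1$ corresponds to $\chi>0.02$. With $R_{01}=10^{-37}$\,cgs and $\omega_1=E_1/\hbar=2\pi\times10^{15}$\,s$^{-1}$, it also implies a static polarizability $2|\mathbf{d}_{01}|^2/3E_1<0.11$\,\AA$^3$. This is less than that of helium.

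The full spectrum obeys a general bound. Using $E_k+E_{k'}\geq2\sqrt{E_kE_{k'}}$ and the Cauchy-Schwarz inequality, we find
\begin{equation}
|C_6^c|\leq\frac23\Big(\sum_k\frac{|R_{0k}|}{\sqrt{E_k}}\Big)^2
\leq\frac23\sum_k|\mathbf{d}_{0k}|^2\sum_{k'}\frac{|\mathbf{m}_{0k'}|^2}{E_{k'}}.
\end{equation}
Consider a closed-shell molecule with $Z$ electrons, a root-mean-square electron radius $\rho$ and a static polarizability $\alpha_0=\frac23\sum_k|\mathbf{d}_{0k}|^2/E_k$. The Thomas-Reiche-Kuhn sum rule reads $\sum_kE_k|\mathbf{d}_{0k}|^2=3\hbar^2e^2Z/2m_e$. A second use of Cauchy-Schwarz then gives
\begin{equation}
\sum_k|\mathbf{d}_{0k}|^2\leq\tfrac32\hbar e\sqrt{Z\alpha_0/m_e}.
\end{equation}
If the molecule is diamagnetic, its Van Vleck susceptibility $\frac23\sum_k|\mathbf{m}_{0k}|^2/E_k$ cannot exceed the magnitude $e^2Z\rho^2/6m_ec^2$ of its Langevin susceptibility \cite{VV}. Hence
\begin{equation}\label{bound}
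|C_6^c|\leq\frac{e^2Z\rho^2}{4m_ec^2}\,\hbar e\sqrt{\frac{Z\alpha_0}{m_e}}.
\end{equation}

For all estimates we use one model molecule, with roughly the size of [4]cyclo-2,8-chrysenylene ([4]CC) \cite{Sato}. It has $m=1000$\,Da, $Z=500$ and $\rho=0.7$\,nm. Its mean polarizability is $\bar\alpha(i\xi)=\alpha_0/(1+\xi^2/\omega_0^2)$, with $\alpha_0=100$\,\AA$^3$ and $\hbar\omega_0=12$\,eV, so that $C_6^e=\frac34\alpha_0^2\hbar\omega_0$. Equation~(\ref{bound}) gives $\chi<5\times10^{-3}$. No choice of rotatory strengths allows such a molecule to reach $\chi=0.02$.

With the line $R_{01}=10^{-37}$\,cgs at $\omega_1$, the value is far smaller:
\begin{equation}\label{chi}
\chi=\frac{8R_{01}^2}{9\alpha_0^2\hbar^2\omega_0\omega_1}=7.0\times10^{-9}.
\end{equation}
The effective anisotropy factor is thus $6\times10^{-5}$.

We take $d=257$\,nm, $s=0.45d$, $b=160$\,nm and $v_z=140$\,m/s, all of which are values used in Ref.~\cite{SSDA}, together with $C_3=45$\,meV\,nm$^3$. The three cut-offs are then 18.1, 15.2 and 9.3\,nm. By Eq.~(\ref{cutoff}), the coating changes them by $\delta_{1,2}=\chi x_c^{(1,2)}/4$ and $\delta_3=\chi x_c^{(3)}/5$. Equation~(\ref{DS}) gives our benchmark,
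\begin{equation}\label{bench}
\Delta S_{\rm coat}=0.48\chi=3.4\times10^{-9}.
\end{equation}

\section{Chiral CP potential of a birefringent wall}

We start with a reciprocal body of arbitrary shape. Let $-W(\mathbf{r},\mathbf{r}';i\xi)$ be the potential that it induces at $\mathbf{r}$ in response to a unit charge at $\mathbf{r}'$. Let $\Pi(\mathbf{a},\mathbf{a}';i\xi)$ be the charge-density response of the molecule, with positions measured from its center of mass $\mathbf{r}$. The non-retarded dispersion energy is \cite{ZK}
\begin{equation}
V=-\frac{\hbar}{2\pi}\int_0^\infty\!\! d\xi\int\! d^3a\,d^3a'\,\Pi(\mathbf{a},\mathbf{a}')\,W(\mathbf{r}+\mathbf{a},\mathbf{r}+\mathbf{a}').
\end{equation}
Both kernels are symmetric, $W$ by reciprocity and $\Pi$ by time-reversal invariance. Charge conservation makes the integral of $\Pi$ over either argument vanish.

Expanding $W$ to third order in $\mathbf{a}$ and $\mathbf{a}'$ turns the spatial integral into $\alpha_{ij}G_{ij}+\mathcal{A}_{i,jk}W_{i,jk}$. Here $\alpha_{ij}$ and $\mathcal{A}_{i,jk}$ are the moments of $\Pi$ with $a_ia_j'$ and $a_ia_j'a_k'$. The tensors $G_{ij}=\partial_i\partial_j'W$ and $W_{i,jk}=\partial_i\partial_j'\partial_k'W$ are evaluated at $\mathbf{r}'=\mathbf{r}$.

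The symmetry of $W$ implies $\partial_kG_{ij}=W_{i,jk}+W_{j,ik}$. Combining this relation with its two permutations gives
\begin{equation}
W_{i,jk}=\tfrac12(\partial_kG_{ij}+\partial_jG_{ik}-\partial_iG_{jk}).
\end{equation}
With $T_{k,ij}=\frac12(\mathcal{A}_{i,jk}+\mathcal{A}_{j,ik}-\mathcal{A}_{k,ij})$, we obtain
\begin{equation}\label{VT}
V=-\frac{\hbar}{2\pi}\int_0^\infty d\xi\,\big(\alpha_{ij}G_{ij}+T_{k,ij}\,\partial_kG_{ij}\big).
\end{equation}
Inverting the molecule leaves $\alpha$ unchanged and reverses $T$. The next order of the expansion is again even. The $T$ term is therefore the leading one that can distinguish two beams related by inversion. At a distance $x$ from the body, the next odd term is smaller by a factor of order $\rho^2/x^2$.

We now take a molecule of dihedral symmetry with a principal axis of order four or higher, such as the $D_4$ isomers of [4]CC. The tensor $T$ has irreducible parts of rank 1, 2 and 3. This symmetry allows only the axial component of rank 2, so that
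\begin{align}
\alpha_{ij}&=\bar\alpha\,\delta_{ij}+\Delta\alpha\,(n_in_j-\tfrac13\delta_{ij}),\nonumber\\
T_{k,ij}&=\tfrac12H\,(\varepsilon_{kil}n_ln_j+\varepsilon_{kjl}n_ln_i).\label{T}
\end{align}
The pseudoscalar $H(i\xi)$ has opposite signs for the two enantiomers. After the time average, the chiral potential is
\begin{equation}\label{curl}
V_c=-\frac{\hbar}{2\pi}\int_0^\infty d\xi\,H\,N_{lj}\,\varepsilon_{lki}\,\partial_kG_{ij}.
\end{equation}
It is determined by the curl of the tensor that gives the ordinary CP potential, and it vanishes for $\mathbf{N}=\frac13\mathbf{1}$.

The same form applies to less symmetric molecules. Their time-averaged $T$ is axially symmetric about $\mathbf{J}$, and its parts of rank 1 and 3 are odd in $\hat{\mathbf{J}}$. These parts cancel in the first-order signal if $\hat{\mathbf{J}}$ and $-\hat{\mathbf{J}}$ are equally populated.

Next we consider a wall at $x=x_w$ with principal permittivities $\epsilon_x,\epsilon_u,\epsilon_v\geq1$ at imaginary frequency. The axes $(x,u,v)$ are right-handed, with $u$ and $v$ in the wall plane. A potential with a lateral wave vector $\mathbf{k}$ at an angle $\varphi$ to $u$ decays into the wall at the rate $k\tilde\epsilon/\epsilon_x$. Matching the potential and the normal displacement gives the familiar reflection coefficient \cite{Barash}
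\begin{equation}\label{r}
r(\varphi)=\frac{\tilde\epsilon-1}{\tilde\epsilon+1},\quad
\tilde\epsilon=\sqrt{\epsilon_x(\epsilon_u\cos^2\varphi+\epsilon_v\sin^2\varphi)}.
\end{equation}
Outside the wall,
\begin{equation}
W=\int\frac{d^2k}{2\pi k}\,r(\varphi)\,e^{i\mathbf{k}\cdot(\mathbf{r}-\mathbf{r}')-k|x-x_w|-k|x'-x_w|}.
\end{equation}
Let $r_0$ and $r_2$ be the angular averages of $r$ and $r\cos2\varphi$. Differentiating and integrating over $k$, we find in the basis $(x,u,v)$
\begin{equation}\label{G}
\mathbf{G}=\frac{\mathrm{diag}(2r_0,\;r_0+r_2,\;r_0-r_2)}{8|x-x_w|^3}.
\end{equation}
This holds on whichever side of the molecule the wall lies.

The integrand of Eq.~(\ref{curl}) is now $HN_{uv}\,\partial_x(G_{uu}-G_{vv})$. The chiral potential is thus proportional to the derivative of the achiral one. To first order in $H$, their sum is
\begin{equation}\label{main}
V(x)=-\frac{\bar C_3(1+\Delta_\gamma)}{|x-x_w-\delta_\gamma|^3},\qquad
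\delta_\gamma=-\frac{\ell\,\eta\,N_{uv}}{1+\Delta_\gamma}.
\end{equation}
Here $\bar C_3=(\hbar/4\pi)\int d\xi\,\bar\alpha r_0$, and
\begin{equation}\label{elleta}
\ell=\frac{\int d\xi\,Hr_2}{\int d\xi\,\bar\alpha r_2},\qquad
\eta=\frac{\int d\xi\,\bar\alpha r_2}{2\int d\xi\,\bar\alpha r_0}.
\end{equation}
The achiral anisotropy enters through
\begin{equation}\label{Dg}
\Delta_\gamma=\tfrac14\zeta_0\big(N_{xx}-\tfrac13\big)+\tfrac12\zeta_2\eta\,(N_{uu}-N_{vv}),
\end{equation}
with $\zeta_i=\int d\xi\,\Delta\alpha\,r_i/\int d\xi\,\bar\alpha\,r_i$. It amounts to a few percent for $|\zeta_i|\approx0.3$, and we neglect it in the numerical estimates.

Equation~(\ref{main}) is our central result. The molecule sees the wall displaced by $\delta_\gamma$. This resembles a shift of the van der Waals reference plane \cite{ZK}, but its sign follows the handedness of the molecule. For an alignment axis $\mathbf{e}$ in the wall plane, at an angle $\vartheta$ to $u$, Eq.~(\ref{w}) gives
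\begin{equation}\label{delta0}
\langle\delta_\gamma\rangle=-\delta_0\sin2\vartheta,\qquad \delta_0=\tfrac12\ell\eta w.
\end{equation}
The wall alone is achiral. It forms a chiral arrangement together with $\mathbf{e}$.

The factor $\eta$ satisfies the sharp bound $|\eta|\leq1/4$. To see this, note that $r$ is a concave, non-negative function of $\tau=\cos^2\varphi$, so that $r/\tau$ is non-increasing. The function $\tau(4\tau-3)$ has zero angular average and changes sign at $\tau=3/4$. Hence
\begin{equation}
2r_2-r_0=\int_0^{2\pi}\frac{d\varphi}{2\pi}\left[\frac{r}{\tau}-\frac{r}{\tau}\Big|_{\tau=3/4}\right]\tau(4\tau-3)\leq0.
\end{equation}
Exchanging $u$ and $v$ gives $|r_2|\leq r_0/2$ at every frequency, and the bound follows.

For a dilute wall, Eq.~(\ref{r}) yields
\begin{equation}\label{dilute}
\frac{r_2}{2r_0}=\frac{\epsilon_u-\epsilon_v}{4(2\epsilon_x+\epsilon_u+\epsilon_v-4)}.
\end{equation}
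The bound is thus approached by a medium polarizable only along $u$. Aligned rods that are twice as polarizable along their axis as across it give $0.05$. The values $\epsilon_x=\epsilon_u=4.9$ and $\epsilon_v=2.95$, close to the electronic permittivities of hexagonal boron nitride \cite{Caldwell}, give about $0.015$ in Eq.~(\ref{r}).

To compare with Sec.~III, we relate $\ell$ to the rotatory strength in an oscillator model of Kirkwood's type \cite{Kirkwood}. Place $n_0\geq4$ oscillators of frequency $\omega_1$ at equally spaced points $a\hat{\mathbf{r}}_p$ on a ring normal to $\mathbf{n}$. Their transition dipoles are $d_0\mathbf{t}_p$, with $\mathbf{t}_p=\cos\psi\;\mathbf{n}\times\hat{\mathbf{r}}_p+\sin\psi\;\mathbf{n}$, and we neglect the exciton splitting.

For localized oscillators, $T_{k,ij}=\sum_pa\,\hat r_{p,k}\,\alpha_{p,ij}$. Since $\sum_p\hat r_{p,k}(\mathbf{n}\times\hat{\mathbf{r}}_p)_i=\frac12n_0\varepsilon_{kil}n_l$, this has the form (\ref{T}) with
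\begin{equation}
H=\frac{2\omega_1\,n_0d_0^2\,a\sin\psi\cos\psi}{\hbar(\omega_1^2+\xi^2)}.
\end{equation}
The symmetric exciton has $\mathbf{d}_{01}=\sqrt{n_0}\,d_0\sin\psi\,\mathbf{n}$ and $\mathbf{m}_{10}=(i\omega_1/2c)\sqrt{n_0}\,d_0a\cos\psi\,\mathbf{n}$. Therefore
\begin{equation}\label{HR}
H(i\xi)=\frac{4cR_{01}}{\hbar(\omega_1^2+\xi^2)}.
\end{equation}
The excitons polarized in the ring plane carry the compensating strength $-R_{01}$. They would cancel $C_6^c$, so Eq.~(\ref{chi}), which omits them, favors the coating. Equation~(\ref{HR}) already includes them.

We assign this band to the model molecule and assume that no other band contributes to $H$. We let $r_0$ and $r_2$ fall off as $1/(1+\xi^2/\omega_0^2)$. Then $r_0(0)=0.6$ reproduces the $C_3$ used above, and Eq.~(\ref{elleta}) gives
\begin{equation}\label{ell}
\ell=\frac{8cR_{01}}{\hbar\omega_1(\omega_1+\omega_0)\alpha_0}=14.8\,\mathrm{pm}.
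\end{equation}
This is linear in $R_{01}/\alpha_0$, while Eq.~(\ref{chi}) is quadratic.

\section{All gratings made from birefringent material}

If all walls of $G_j$ have the same axes, Eq.~(\ref{main}) translates their whole potential by a length $\delta_j$. The phase and the cut-offs move with it. The actual surfaces do not move, but they lie deep inside the excluded regions. Thus $t_j(x)\to t_j(x-\delta_j)$.

The coefficients $A_l$, $B_{2l}$ and $A_l'$ acquire the factors $e^{-2\pi il\delta_1/d}$, $e^{-4\pi il\delta_2/d}$ and $e^{-2\pi il\delta_3/d}$. Equation~(\ref{signal}) becomes
\begin{equation}\label{shift}
S_\gamma(x_3)=S_\gamma^{(0)}(x_3-X_\gamma),\quad X_\gamma=2\delta_2-\delta_1-\delta_3,
\end{equation}
where $S_\gamma^{(0)}$ is the signal for $H=0$. We have not expanded in the achiral phase.

For symmetric slits, the first harmonic $S_{1,\gamma}$ of $S^{(0)}_\gamma$ is real. The measured fringe is then shifted by
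\begin{equation}\label{X}
X=\langle S_{1,\gamma}X_\gamma\rangle/\langle S_{1,\gamma}\rangle .
\end{equation}
When $\Delta_\gamma$ is negligible, a birefringent $G_2$ between isotropic outer gratings gives $X=-2\delta_0\sin2\vartheta$. Birefringent outer gratings whose $u$ axes are turned by $90^\circ$ double this shift. It is independent of the velocity, the grating thickness and the cut-off angles.

A shift remains even for an isotropic beam, because one grating then selects the rotational states on which another acts. Let all gratings be made of the same material, with $u$ axes at angles $\vartheta_j$ to $y$. To first order, $S_{1,\gamma}\propto1+\sum_j\kappa_j\Delta_j$, where $\kappa_j=\partial\ln|S_1|/\partial\ln C_3^{(j)}$ and $\Delta_j$ is Eq.~(\ref{Dg}) for $G_j$.

The quantities $N_{yy}-N_{zz}$ and $2N_{yz}$ are uncorrelated with each other and with $N_{xx}$. Each has the variance $4p/15$, where $p=\langle P_2(\cos\beta)^2\rangle$. Rotating them into the frame of each grating gives
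\begin{equation}
\langle\Delta_i\delta_j\rangle=-\frac{p}{15}\,\zeta_2\ell\eta^2\sin2(\vartheta_i-\vartheta_j).
\end{equation}
For $\vartheta_2=0$ and $\vartheta_3=\vartheta_1$, Eq.~(\ref{X}) yields
\begin{equation}
X=-\frac{2p}{15}\,\zeta_2\ell\eta^2(\kappa_1+\kappa_2+\kappa_3)\sin2\vartheta_1 .
\end{equation}
Three achiral gratings can therefore distinguish enantiomers without any applied field. This shift is of second order in $\eta$, so we use aligned beams from here on.

For a direct comparison with Ref.~\cite{SSDA}, we return to the mean transmission. Let the left wall of every slit have $u$ along $y$ and the right wall $u$ along $z$, and set $\vartheta=45^\circ$. The two walls are displaced in opposite directions. Each slit narrows by $2|\delta_0|$ for one enantiomer and widens by the same amount for the other. Equation~(\ref{DS}) gives
\begin{equation}\label{DSnew}
\Delta S=4|\delta_0|\sum_j\frac{1}{s_j},\qquad
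\frac{\Delta S}{\Delta S_{\rm coat}}\geq\frac{2|\ell\eta w|}{\chi\,\max_jx_c^{(j)}}.
\end{equation}
The inequality holds at equal $C_3$ for any slit width at which Eq.~(\ref{DS}) applies. Table~\ref{tab} shows that the signal exceeds the benchmark (\ref{bench}) by a factor between $1\times10^3$ and $8\times10^4$.

\begin{table}
\caption{Relative signal difference between the enantiomers of the model molecule. $\Delta S$ is the difference in mean transmission (Secs.~III and V), and $2\mathcal{V}\Phi$ is the difference obtained with pairs of slits (Sec.~VI). The first row is for chiral coatings and the others are for achiral walls. All rows use the same $C_3$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Wall & $w$ & $\delta_0$ (pm) & $\Delta S$ & $2\mathcal{V}\Phi$\\
\hline
coating & 0 & -- & $3.4\times10^{-9}$ & $9\times10^{-7}$\\
$\eta=0.015$ & 0.23 & 0.026 & $3.5\times10^{-6}$ & $6\times10^{-4}$\\
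$\eta=0.05$ & 0.23 & 0.085 & $1.2\times10^{-5}$ & $2\times10^{-3}$\\
$\eta=1/4$ & 0.23 & 0.43 & $5.9\times10^{-5}$ & $1\times10^{-2}$\\
$\eta=1/4$ & 1 & 1.85 & $2.6\times10^{-4}$ & $5\times10^{-2}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Second grating with pairs of slits}

The signals above compare $\delta_0$ with the period or the slit width. A much finer scale is available at the center of a narrow slit. There the forces of the two walls cancel, while the phase depends steeply on the width.

Let each period of $G_2$ contain two slits of width $s$, centered at $\pm D/2$, with $D=\lambda L/d$ as in Eq.~(\ref{Bl}). We require $s<D$, $s<d-2D$ and $s<d/4$. The bar between the two slits has $u$ along $z$, and the bar between adjacent pairs has $u$ along $y$. Each bar is homogeneous, and $G_1$ and $G_3$ are isotropic.

The two kinds of bar are displaced by $\mp\delta_\gamma$. The slits therefore keep their centers and acquire the widths $s\mp2\delta_\gamma$. At a distance $x$ from the center of a slit, the phase is
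\begin{equation}
\phi(x;s)=\frac{C_3b}{\hbar v_z}\left[\frac{1}{(s/2+x)^3}+\frac{1}{(s/2-x)^3}\right].
\end{equation}
The function $q(x)=-\partial\phi/\partial s$ is even and convex, so that
\begin{equation}\label{q0}
q(x)\geq q_0=\frac{48\,C_3b}{\hbar v_zs^4}.
\end{equation}

Only the two slits of one pair overlap in $B_2$, and they do so at equal $x$. Their large achiral phases cancel, leaving
\begin{equation}\label{B2}
B_2=\frac1d\int_{-s/2}^{s/2}dx\,F(x)\cos\Big(\frac{4\pi x}{d}\Big)\,e^{4i\delta_\gamma q(x)}.
\end{equation}
Here $F\geq0$ is the even acceptance profile, the product of the moduli of $t_2$ in the two slits. A change of $F$ with $\delta_\gamma$ does not affect the phase of $B_2$ at first order.

The weight $F\cos(4\pi x/d)$ is non-negative because $s<d/4$. Expanding in $\delta_\gamma$ and averaging over the beam at $\vartheta=45^\circ$, we find that the enantiomers have fringe phases $\pm\Phi$ with
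\begin{equation}\label{Phi}
\Phi=4|\delta_0|\frac{\int dx\,Fq\cos(4\pi x/d)}{\int dx\,F\cos(4\pi x/d)}\geq4q_0|\delta_0|.
\end{equation}
The lower bound holds for every acceptance profile. It exceeds the phase $4\pi|\delta_0|/d$ of a uniform birefringent $G_2$ by the factor $q_0d/\pi$.

As an example, we take $s=30$\,nm and $D=70$\,nm for $G_2$ and keep the other parameters. Then $L=6.3$\,mm and $q_0=4.6$\,nm$^{-1}$, so that $q_0d/\pi\approx380$. The angle $\theta_2$ admits molecules with $|\partial_x\phi|<2\pi\theta_2/\lambda=4.4$\,nm$^{-1}$, which corresponds to $|x|<1.7$\,nm. These molecules move sideways by less than 0.2\,nm inside the slit, in keeping with the eikonal approximation.

For such a narrow window $|B_2|\approx B_0/2$, and the sinusoidal visibility is
\begin{equation}
\mathcal{V}\approx\frac{\sin(\pi s_1/d)}{\pi s_1/d}\,\frac{\sin(\pi s_3/d)}{\pi s_3/d}=0.66 .
\end{equation}
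On the slope of the fringe, the relative difference between the enantiomers is $2\mathcal{V}\Phi$. The last column of Table~\ref{tab} lists its lower bound, which reaches 1\% at $\delta_0\approx0.4$\,pm.

The same geometry would also help chiral coatings, if the two slits were lined with opposite enantiomers. The phase would then be about $2\chi\phi(0;s)$, and the signal would still be below $10^{-6}$.

\section{Experimental aspects}

The beam can be aligned by photodepletion with linearly polarized light \cite{deVries}. For a band polarized normal to $\mathbf{n}$, the survival probability is $e^{-\nu(1-Y)}$. Here $Y=P_2(\cos\beta)P_2(\hat{\mathbf{J}}\cdot\mathbf{e})$ and $\nu$ is the mean optical depth for removal.

We take $\cos\beta$ to be uniformly distributed, as for a nearly spherical inertia tensor. The surviving fraction is then $e^{-\nu}f(\nu)$ and $w=f'/f$, where
\begin{equation}
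f(\nu)=\sum_{n=0}^{\infty}\frac{\mu_n^2\nu^n}{n!},\qquad \mu_n=\frac{1-n\mu_{n-1}}{2n+1}.
\end{equation}
The $\mu_n=\int_0^1P_2(t)^ndt$ start from $\mu_0=1$, and the recursion follows by partial integration. At $\nu=4$, 2.7\% of the molecules survive with $w=0.23$.

The molecules should be vibrationally cold, so that $\beta$ is conserved. At 10\,K, a moment of inertia of $5\times10^{-43}$\,kg\,m$^2$ gives $J\approx80\hbar$ and about three turns per transit. The wall torque changes $\mathbf{J}$ by only a few $\hbar$.

The polarization also provides a null test. If all wall axes lie along $y$ or $z$, the gratings are invariant under $y\to-y$. This reflection exchanges the enantiomers and reverses $\vartheta$, so that
\begin{equation}
S^{L}(x_3,\vartheta)=S^{R}(x_3,-\vartheta).
\end{equation}
The relation also holds with retardation, edge effects and unequal slit widths. One enantiomer is therefore sufficient, with the polarization switched between $\pm45^\circ$. A racemic beam measures any background from an imperfect mirror symmetry.

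Resolving a relative difference $\Delta S$ at one standard deviation takes $4/\Delta S^2$ counts. The benchmark (\ref{bench}) needs $3\times10^{17}$ counts, while pairs of slits need $10^7$ for $\eta=0.015$ and $10^6$ for $\eta=0.05$.

The latter scheme loses flux in three places. The alignment costs a factor of 37 and the narrow windows a factor of 13. Keeping $D$ matched within $\lambda/2\pi\theta_2$ restricts the velocity to $\pm0.3\%$, which costs a factor of about 11 relative to the 10\,m/s band of Ref.~\cite{SSDA}. For equal sources, the measuring time is still shorter by more than six orders of magnitude.

Fabrication is the hardest requirement for this scheme. A Gaussian scatter $\sigma$ in the difference of the two slit widths reduces the contrast by about $e^{-q_0^2\sigma^2/2}$. Our example therefore needs $\sigma\lesssim0.2$\,nm and a similar precision in $D$. Slits of 44\,nm relax the tolerance on the widths to 1\,nm, at the price of a factor of 4.6 in $q_0$. The schemes of Sec.~V have no such requirement.

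Strongly anisotropic walls are also dilute, and their $C_3$ is smaller than that used in Table~\ref{tab}. This lowers $\Delta S$ by at most 25\%. For pairs of slits, the same $q_0$ is recovered with $s\propto C_3^{1/4}$. The rows with $\eta=1/4$ describe an ideal limit.

Retardation is not small at 15\,nm, and a fit to data would have to include it. For the ring model and a dilute wall, we can check the opposite, fully retarded limit. The energy of two anisotropic oscillators is then \cite{CP69}
\begin{align}
-\frac{\hbar c}{8\pi r^7}\big[&13\,\mathrm{tr}(\alpha\alpha')-56\,\hat{\mathbf{r}}\cdot\alpha\alpha'\cdot\hat{\mathbf{r}}\nonumber\\
&+63(\hat{\mathbf{r}}\cdot\alpha\cdot\hat{\mathbf{r}})(\hat{\mathbf{r}}\cdot\alpha'\cdot\hat{\mathbf{r}})\big].
\end{align}
Summing over a half-space weights each direction by $\hat r_x^4$. Wall oscillators along $u$ give $\mathbf{G}\propto\mathrm{diag}(5,8,1)/x^4$, and those along $x$ give $\mathrm{diag}(8,5,5)/x^4$.

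The chiral term is again a displacement, now with $\ell=H(0)/\alpha_0=29$\,pm and
\begin{equation}
\eta=\frac{7(\epsilon_u-\epsilon_v)}{18(\epsilon_x-1)+14(\epsilon_u+\epsilon_v-2)}.
\end{equation}
Both exceed the non-retarded values (\ref{ell}) and (\ref{dilute}). The displacement thus survives retardation, although $q_0$ decreases at fixed slit width. We have not calculated the crossover between the two limits.

Finally, Eq.~(\ref{ell}) is a model estimate. Other bands may add to $H$ or subtract from it. A prediction for a specific molecule requires its dipole-quadrupole polarizability at imaginary frequencies.

\section{Conclusion}

We have shown that neither chiral gratings nor a large anisotropy factor are needed to probe chiral CP forces in a Talbot-Lau interferometer. An aligned chiral molecule sees a birefringent wall displaced by $\pm\ell\eta w/2$, where $|\eta|\leq1/4$. This yields a fringe shift independent of velocity, and a smaller shift persists for isotropic beams.

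For the same model molecule and grating dimensions, the difference in transmission exceeds that from chiral coatings by three to nearly five orders of magnitude. Pairs of slits raise the signal to $6\times10^{-4}$ for a natural birefringence and to 1\% for ideal walls, at an alignment of $w=0.23$. The corresponding effective anisotropy factor is $6\times10^{-5}$, whereas the value of 0.1 required for coatings is excluded for this molecule by Eq.~(\ref{bound}). The remaining challenges are a cold, aligned beam and, for the largest signals, birefringent slits of sub-nanometer precision.

\end{document}
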